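# Infinitely many solutions of the spinorial Brezis–Nirenberg equation on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical Dirac equation
$$D\psi=\lambda\psi+|\psi|^2\psi$$
on a closed Riemannian spin surface. For every nonzero real $\lambda$ outside the spectrum of $D$, we prove that there are infinitely many solutions with distinct energies. No symmetry is assumed, and $\lambda$ may have either sign. For all but countably many $\lambda$, the energies tend to infinity. This answers a question of Bartsch and Xu for surfaces and nonresonant parameters.

The proof links necklaces of $k$ bubbles with a transversal family of configurations. The resulting Palais–Smale level is exponentially close to $k\pi$ but different from it, whereas bubbles carry only integer multiples of $\pi$.

## 1. Introduction

Let $(M,g)$ be a closed connected oriented surface with a fixed spin structure, spinor bundle $\Sigma M$ and Dirac operator $D$. We consider
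$$D\psi=\lambda\psi+|\psi|^2\psi\qquad\text{on }M,\tag{1.1}$$
where $\lambda\in\mathbb R$. The cubic term is critical for the embedding $H^{1/2}\hookrightarrow L^4$. Solutions are the critical points of the strongly indefinite energy
$$J(\psi)=\frac12\int_M((D-\lambda)\psi,\psi)-\frac14\int_M|\psi|^4 .$$

Equation (1.1) is the case $m=2$ of $D\psi=\lambda\psi+|\psi|^{2/(m-1)}\psi$, the spinorial counterpart of the Brezis–Nirenberg problem [7]. It also has a geometric meaning. When $M$ is a sphere, the Weierstrass representation [2, 10] turns a nontrivial solution into a branched immersion in $\mathbb R^3$ whose mean curvature $H$ and induced metric $g'$ satisfy $(H-1)^2g'=\lambda^2g$.

Isobe [12] proved a global compactness theorem for this problem and found a solution when $m\ge4$, $\lambda>0$ and $\lambda\notin\operatorname{spec}D$. Bartsch and Xu [5] obtained a least energy solution for all $m\ge2$ and $\lambda>0$. They also bounded the number of solutions from below by the number of eigenvalues in an interval of fixed length to the right of $\lambda$. This bound is finite, and it may be zero.

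For the scalar problem, Devillanova and Solimini [9] found infinitely many solutions in dimensions $N\ge7$; see [8] for finite multiplicity in lower dimensions. At the end of [5, Section 2], Bartsch and Xu ask whether the Dirac equation has analogous properties. Infinitely many solutions are known for related equations on round spheres, by symmetry [15] or for generic $C^1$ coefficients in dimensions $m\geq 3$ [18]. We know of no such result for (1.1) on a general surface.

Our first result gives infinite multiplicity on every surface.

**Theorem 1.1.** *Let $\lambda\in\mathbb R\setminus(\{0\}\cup\operatorname{spec}D)$. There are $c,C>0$ such that, for every sufficiently large power of two $k$, there are a smooth solution $\psi_k$ of (1.1) and an integer $n_k\le k$ with*
$$0<\operatorname{sgn}(\lambda)\,\big(n_k\pi-J(\psi_k)\big)\le Ce^{-ck}.\tag{1.2}$$
*In particular, (1.1) has infinitely many solutions with pairwise distinct energies.*

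Our second result concerns the size of these solutions.

**Theorem 1.2.** *There is a countable set $\mathcal C\supset\{0\}\cup\operatorname{spec}D$ such that $J(\psi_k)\to\infty$ whenever $\lambda\notin\mathcal C$.*

By conformal covariance, Theorem 1.1 also holds with $\lambda$ replaced by a smooth nowhere vanishing function $V$, provided $D-V$ is invertible. We do not treat eigenvalues of $D$ or dimensions $m\ge3$.

The scalar proof in [9] rests on compactness at every energy level. In dimension two the Dirac bubble is not square integrable, as for the scalar problem with $N=4$, and we do not prove such compactness. We use instead that every bubble has energy in $\pi\mathbb N$. A Palais–Smale sequence at a level outside $\pi\mathbb Z$ therefore has a nonzero weak limit.

To find such levels we consider $k$ bubbles of scale $\varepsilon$. The linear term changes their energy by about $-\lambda k\varepsilon\log(1/\varepsilon)$. If the bubbles lie on a closed curve and successive phases differ by a quarter turn, their interaction is at least of order $k^2\varepsilon$. Its sign can be chosen freely, and we choose it to oppose the linear term. The two effects balance when $\varepsilon$ is exponentially small in $k$. Two families of configurations capture this balance, and they exchange roles when $\lambda$ changes sign.

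The idea that many interacting bubbles overcome their individual energy defects is due to Bahri and Coron [4]. Wei and Yan [17] used the number of bubbles as a large parameter. The closest methods concern scalar Neumann problems: [19] combines multi-bubble minimax levels with energy quantization, and [20] plays collinear configurations against configurations obtained by repeated splitting. The latter cycle is classical in the topology of configuration spaces; see [11]. The Dirac equation brings additional difficulties. The interaction depends on spinor phases and has no fixed sign, and for $\lambda>0$ the family that must be deformed is not compact.

Section 2 contains the preliminaries. Section 3 estimates the energy near sums of bubbles, and Section 4 constructs the two families. Theorems 1.1 and 1.2 are proved in Sections 5 and 6.

## 2. Preliminaries

Fix $\lambda$ as in Theorem 1.1 and put
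$$\varsigma=\operatorname{sgn}\lambda,\qquad L=D-\lambda,\qquad G=L^{-1}.$$
The operator $G$ is bounded from $L^{4/3}$ to $H^{1/2}\subset L^4$. Clifford multiplication is skew-adjoint and satisfies $e\cdot e\cdot=-|e|^2$. We write $(\cdot,\cdot)$ for the real part of the Hermitian product and $\langle f,\psi\rangle=\int(f,\psi)$. Constants $c,C>0$ may change from line to line and do not depend on $k$; constants $C_k$ may.

### 2.1. Conformal covariance and flat coordinates

Suppose $g=\varrho^2\hat g$ on an open set. We identify a spinor $\psi$ with $\varrho^{1/2}\psi$ and a source $f$ with $\varrho^{3/2}f$. This preserves $\|\psi\|_4$, $\|f\|_{4/3}$ and $\langle f,\psi\rangle$. It turns $L$ into $D_{\hat g}-V$, where $V=\lambda\varrho$.

We choose a flat metric $\hat g$ on the complement of finitely many points, a set $X$, and some closed geodesics called *loops*.

*Genus zero.* The complement of two points is conformal to a flat cylinder $(\mathbb R/\ell\mathbb Z)\times\mathbb R$ with coordinates $(s,y)$. Let $X$ be this cylinder. The loops are all the circles $\gamma_y=\{y=\text{const}\}$.

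*Positive genus.* Take a holomorphic one-form $\omega\neq0$ whose imaginary part has integer periods, and let $\hat g=|\omega|^2$. A regular fibre of $\int\operatorname{Im}\omega:M\to\mathbb R/\mathbb Z$ has a homologically nontrivial component $\gamma_0$. This is our only loop. It has a cylindrical neighbourhood in which $\omega=ds+i\,dy$. Since $\gamma_0$ does not separate $M$, some simple closed curve $\gamma'$ avoids the zeros of $\omega$ and meets $\gamma_0$ once, transversally. Let $X$ be a small compact neighbourhood of $\gamma_0\cup\gamma'$.

After scaling $\hat g$, the following hold in both cases. Balls of radius $10$ centred in $X$ are Euclidean, and $\varrho,\nabla\varrho$ are uniformly bounded on them. Each loop has length $\ell\ge30$ and is the core of an embedded flat cylinder of half-width $10$. On these sets we use $\hat g$ and parallel frames.

Put $\bar\varrho(y)=\max_{\gamma_y}\varrho$. In genus zero, $\bar\varrho(y)\to0$ as $|y|\to\infty$.

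### 2.2. The variational setting

Let $E=H^{1/2}(M,\Sigma M)$, with norm $\|\psi\|^2=\langle|L|\psi,\psi\rangle$. Let $P^\pm$ be the projections onto the positive and negative spectral subspaces $E^\pm$ of $L$, and write $\psi^\pm=P^\pm\psi$.

The functional $J$ is uniformly concave along $E^-$. As in the saddle point reduction [1], we set
$$I(u)=\max_{v\in E^-}J(u+v)=J(u+h(u)),\qquad u\in E^+ .$$
The maps $h$ and $I$ are smooth, and $h$ is bounded on bounded sets. If $(u_n)$ is a Palais–Smale sequence for $I$, then $(u_n+h(u_n))$ is one for $J$, at the same level.

We also use the dual functional, as in [12]:
$$K(\phi)=\frac34\int|\phi|^{4/3}-\frac12\langle\phi,G\phi\rangle .$$
Young's inequality $\frac14|\psi|^4\ge(\phi,\psi)-\frac34|\phi|^{4/3}$ gives
$$J(G\phi+v)\le K(\phi)-\tfrac12\|v\|^2\quad(v\in E^-),\qquad I(P^+G\phi)\le K(\phi).\tag{2.1}$$

If $u_n\rightharpoonup u$ and $\|u_n-u\|\to\mathfrak d$, we call $\mathfrak d$ the *defect* of $(u_n)$. The next lemma says that the gradient flow cannot remove a defect without a definite loss of energy.

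**Lemma 2.1.** *There is $\rho_0\in(0,1]$ with the following property. Consider a bounded sequence of arcs of negative gradient lines of $I$, with bounded lengths. Suppose that their initial points have defect at least $\rho_0$ and their end points have defect at most $\rho_0/2$. Then, along a subsequence, $I$ decreases on these arcs by at least $\rho_0^2/16-o(1)$.*

*Proof.* First let $(u_n)$ be a sequence with defect $\mathfrak d$. Pass to a subsequence with $\psi_n=u_n+h(u_n)\rightharpoonup\psi$, and put $z_n=\psi_n-\psi$. For every $y_n\rightharpoonup0$,
$$J'(\psi_n)y_n=\langle Lz_n,y_n\rangle-\int|z_n|^2(z_n,y_n)+o(1).$$
Indeed, each omitted term pairs $\psi$ with a weakly null sequence.

For $y_n=z_n^-$ the left side vanishes. Hence $\int|z_n|^4\le\int|z_n|^2(z_n,z_n^+)+o(1)$, and so $\|z_n\|_4\le\|z_n^+\|_4+o(1)$. The choice $y_n=z_n^+$ now gives $I'(u_n)z_n^+\ge\mathfrak d^2-C\mathfrak d^4-o(1)$. Thus, for a suitable $\rho_0$,
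$$\liminf\|\nabla I(u_n)\|\ge\mathfrak d/2\qquad\text{whenever }\mathfrak d\le\rho_0 .$$

Parametrize the arcs by length $\tau$. By the Arzelà–Ascoli theorem, a subsequence converges weakly for each $\tau$ and has a defect $\mathfrak d(\tau)$ which is $2$-Lipschitz. Hence $\rho_0/2\le\mathfrak d(\tau)\le\rho_0$ on an interval of length at least $\rho_0/4$. The decrease of $I$ equals $\int\|\nabla I\|\,d\tau$, and Fatou's lemma finishes the proof. ∎

### 2.3. Bubbles and Palais–Smale sequences

For a unit spinor $\xi$, the bubble with centre $x_0\in\mathbb R^2$ and scale $\varepsilon$ is
$$U_{x_0,\varepsilon,\xi}(x)=\frac{\sqrt{2\varepsilon}\,\big(\varepsilon-(x-x_0)\big)\cdot\xi}{\varepsilon^2+|x-x_0|^2}.$$
It satisfies
$$DU=|U|^2U,\qquad |U|^2=\frac{2\varepsilon}{\varepsilon^2+|x-x_0|^2},\qquad\int|U|^4=4\pi .$$
The fundamental solutions of $-\Delta$ and $D$ on $\mathbb R^2$ are
$$\Lambda(x)=-\frac1{2\pi}\log|x|,\qquad\Gamma(x)=-\frac{x\,\cdot}{2\pi|x|^2},\qquad\text{with } D\Lambda=\Gamma .$$

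We use two known results. Weak solutions of (1.1) are smooth [2, 12].

*Global compactness* [12, Theorem 5.2]. A Palais–Smale sequence for $J$ at level $c$ has a subsequence converging weakly to a solution $\psi$ of (1.1), and strongly in $L^4_{\rm loc}$ outside a finite set. Moreover,
$$c=J(\psi)+\frac14\sum_i\int_{\mathbb S^2}|\Psi_i|^4$$
for finitely many solutions $\Psi_i$ of $D\Psi=|\Psi|^2\Psi$ on the round sphere.

*Quantization* [18, Theorem 1.1]. Each nontrivial solution of $D\Psi=|\Psi|^2\Psi$ on $\mathbb S^2$ has $\int|\Psi|^4\in4\pi\mathbb N$. Indeed, its Weierstrass surface is a branched sphere of constant mean curvature one and area $\int|\Psi|^4$. Such a surface covers the unit sphere; see [2, 6].

In particular,
$$c-J(\psi)\in\{0,\pi,2\pi,\dots\}.\tag{2.2}$$

Finally we describe the linearization at a bubble. For a spinor $\psi$, put
$$S_\psi z=\big(\psi\otimes_{\mathbb R}z,\ \sqrt2\,(\psi,z)\big),\qquad\text{so that}\qquad|S_\psi z|^2=|\psi|^2|z|^2+2(\psi,z)^2 .$$
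The operator $S_\psi:L^4\to L^2$ is linear in $\psi$ and has norm at most $\sqrt3\|\psi\|_4$. We denote its transpose by $S_\psi^t$. The following computation is a form of the nondegeneracy in [13]; compare [18, Section 3].

**Lemma 2.2.** *For a bubble $U$, the compact self-adjoint operator $T_0=S_U\,(\Gamma*)\,S_U^t$ has the simple eigenvalue $3$ and the eigenvalue $1$ with real multiplicity $6$. All its other eigenvalues are less than $2/3$.*

*Proof.* In the round metric $|U|^4|dx|^2$, the bubble becomes a unit spinor $\xi$ with $\nabla_Y\xi=-\frac12Y\cdot\xi$. The nonzero eigenvalues of $T_0$ are the numbers $1/\mu$ for which
$$Dz=\mu\,(z+2(\xi,z)\xi)$$
has a nonzero solution. For real $f$ we have
$$D(f\xi)=f\xi+\nabla f\cdot\xi,\qquad D(\nabla f\cdot\xi)=-(\Delta f)\xi .$$
The volume element $e_1\cdot e_2\cdot$ anticommutes with $D$.

By Hodge decomposition, the planes $\operatorname{span}(f\xi,\nabla f\cdot\xi)$ and their images under $e_1\cdot e_2\cdot$ span all spinors, as $f$ runs over the spherical harmonics. Constant $f$ gives $\mu=1/3$ and $\mu=-1$. If $-\Delta f=\nu f$ with $\nu=2,6,12,\dots$, the two planes give
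$$3\mu^2-\mu=\nu\qquad\text{and}\qquad\mu^2+\mu=\nu .$$
The value $\nu=2$ has multiplicity three, and gives the positive root $\mu=1$ in both equations. All remaining positive roots are at least $(1+\sqrt{73})/6>3/2$. ∎

## 3. Multi-bubble estimates

### 3.1. The Green kernel

Fix a smooth radial nonincreasing cutoff $\chi$, equal to $1$ on $B_1$ and supported in $B_2$.

**Lemma 3.1.** *For $x'$ within distance $1$ of $X$,*
$$G(x,x')=\chi(x-x')\big[\Gamma(x-x')+V(x')\Lambda(x-x')\big]+R(x,x'),$$
*where $\|R(\cdot,x')\|_{L^4(M)}\le C$. For $x,x'$ within distance $1$ of $X$, the kernel $R$ is uniformly bounded and uniformly $\frac12$-Hölder in both variables.*

*Proof.* Applying $D_{\hat g}-V$ to the first term gives $\delta_{x'}+f$, where
$$f=\nabla\chi\cdot[\Gamma+V(x')\Lambda]+\chi\big[(V(x')-V)\Gamma-VV(x')\Lambda\big].$$
This is supported in $B_2(x')$ and bounded in $L^4$. Hence $R(\cdot,x')=-Gf$ is bounded in $L^4(M)$. Interior estimates bound it in $W^{1,4}\subset C^{1/2}$ on unit balls near $X$.

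Since $G$ is symmetric, $R(x,x')^*-R(x',x)=\chi\Lambda\,(V(x)-V(x'))$. This gives the Hölder bound in $x'$. ∎

### 3.2. The energy expansion

From now on $k$ is large, and $t_0=k^{-14}$. An *admissible configuration* $p$ consists of a radius $r\in(0,\frac12]$ and $k$ unordered triples $(x_j,\varepsilon_j,\xi_j)$. Here $x_j\in X$, $\varepsilon_j>0$, and $\xi_j$ is a unit spinor at $x_j$. We require that the centres be at mutual distance at least $4r$ and that
$$t:=\varepsilon/r\le t_0,\qquad\text{where }\varepsilon:=\max_j\varepsilon_j .$$

Let $U_j$ be $U_{x_j,\varepsilon_j,\xi_j}$ on $\Omega_j=B_r(x_j)$, extended by zero. Put
$$\Phi_j=|U_j|^2U_j,\qquad U_p=\sum_jU_j,\qquad\Phi_p=\sum_j\Phi_j,\qquad W_p=G\Phi_p,\qquad u_p=P^+W_p .$$
For amplitudes $\alpha\in[\frac12,\frac32]^k$, put $\Phi_{p,\alpha}=\sum\alpha_j\Phi_j$ and $u_{p,\alpha}=P^+G\Phi_{p,\alpha}$. We write $|\alpha-1|^2=\sum(\alpha_j-1)^2$ and often omit the index $p$.

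**Lemma 3.2.** *For every admissible configuration,*
$$\|W-U\|_4\le Ckt^{1/2},\qquad 0\le K(\Phi)-J(W)\le Ck^4t^{3/2},\qquad\|J'(W)\|\le Ck^2t^{3/4},\tag{3.1}$$
$$K(\Phi)=k\pi-2\pi\sum_jV(x_j)\varepsilon_j\log\frac1{\varepsilon_j}-4\pi^2\sum_{l\ne j}\sqrt{\varepsilon_l\varepsilon_j}\,\big(\xi_l,G(x_l,x_j)\xi_j\big)+O(k\varepsilon+k^2t^{3/2}),\tag{3.2}$$
$$K(\Phi_{p,\alpha})\le K(\Phi)-c|\alpha-1|^2+Ck^3t^{3/2}.\tag{3.3}$$
*Moreover, for every nonempty set $\mathcal J$ of indices,*
$$\Big\|P^+G\sum_{j\in\mathcal J}\alpha_j\Phi_j\Big\|\ge1.\tag{3.4}$$

*Proof.* Let $\Phi_j'$ be the part of the planar source $|U_{x_j,\varepsilon_j,\xi_j}|^2U_{x_j,\varepsilon_j,\xi_j}$ lying outside $\Omega_j$. Then $\Gamma*(\Phi_j+\Phi_j')=U_{x_j,\varepsilon_j,\xi_j}$. Direct integration gives
$$\|\Phi_j'\|_{4/3}^{4/3}\le Ct^2,\qquad\|\Phi_j\|_1\le C\varepsilon^{1/2},\qquad\int|x-x_j|^{1/2}|\Phi_j|\le C\varepsilon,$$
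$$\int\Phi_j=2\sqrt2\,\pi\varepsilon_j^{1/2}(1+O(t^2))\,\xi_j,\qquad\|U_j\|_2^2\le C\varepsilon\log\frac1t,\qquad\|U_j\|_{8/3}^2\le C\varepsilon^{1/2}.$$

Lemma 3.1 and the Hardy–Littlewood–Sobolev inequality give $\|G\Phi_j-U_j\|_4\le Ct^{1/2}$. This proves the first bound in (3.1).

On $\Omega_j$ we have
$$W-U=\sum_{l\ne j}G\Phi_l+(G\Phi_j-\Gamma*\Phi_j)-\Gamma*\Phi_j' .$$
The first and third terms are $O(k\varepsilon^{1/2}/r)$, and the second is $O(\varepsilon^{1/2}\log\frac1\varepsilon)$. Since $\varepsilon\le t$, it follows that
$$|W-U|\le Ck\varepsilon^{-1/2}\,t\log\tfrac1t\qquad\text{on }\textstyle\bigcup_j\Omega_j .$$
The other two bounds in (3.1) now follow from
$$K(\Phi)-J(W)=\int\Big(\tfrac34|U|^4+\tfrac14|W|^4-(\Phi,W)\Big)\le C\int\big(|U|^2|W-U|^2+|W-U|^4\big),$$
$$\|J'(W)\|\le C\big\|\,|W|^2W-\Phi\big\|_{4/3}\le C\big\|\,|U|^2|W-U|+|W-U|^3\big\|_{4/3}.$$

Next put $m_j=\int|\Phi_j|^{4/3}=4\pi+O(t^2)$ and $q_{lj}=\langle\Phi_l,G\Phi_j\rangle$. The supports are disjoint, so
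$$K(\Phi_{p,\alpha})=\frac34\sum_jm_j\alpha_j^{4/3}-\frac12\sum_{l,j}q_{lj}\alpha_l\alpha_j .$$
In $q_{jj}$, the kernel $\Gamma$ contributes $4\pi+O(t^2)$ and $R$ contributes $O(\varepsilon)$. In the logarithmic term we freeze $V$ at $x_j$ and rescale by $\varepsilon_j$. This gives
$$q_{jj}=4\pi+4\pi V(x_j)\varepsilon_j\log\frac1{\varepsilon_j}+O(\varepsilon+t^2).$$
For $l\ne j$, the kernel on $\Omega_l\times\Omega_j$ is bounded by $C/r$ and has $\frac12$-Hölder constant at most $Cr^{-3/2}$. Therefore
$$q_{lj}=8\pi^2\sqrt{\varepsilon_l\varepsilon_j}\,\big(\xi_l,G(x_l,x_j)\xi_j\big)+O(t^{3/2})=O(t).$$
This proves (3.2).

It also shows that $K(\Phi_{p,\alpha})$ differs from $4\pi\sum(\frac34\alpha_j^{4/3}-\frac12\alpha_j^2)$ by a function of $\alpha$ whose partial derivatives are $O(kt^{3/4})$. The displayed sum is uniformly concave, with maximum at $\alpha=1$. This gives (3.3). Finally, (3.4) follows from $\|P^+Gf\|^2\ge\langle f,Gf\rangle$ and the estimates for $q_{lj}$. ∎

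### 3.3. Upper and lower bounds for the reduced energy

Put $e(p)=k^6t^{3/2}$ and $\rho=k^{-2}$.

**Proposition 3.3.** *There are a number $\kappa=ck^{-1/2}$ and, for each admissible $p$, an orthogonal projection $\Pi_p$ of $E^+$ of rank $7k$ such that*
$$I(u_{p,\alpha})\le K(\Phi_p)+e(p)-c|\alpha-1|^2,\tag{3.5}$$
$$I(u_p+w)\ge K(\Phi_p)-e(p)+\kappa\|w\|^2-Ck^{1/2}\|\Pi_pw\|^2\qquad(w\in E^+,\ \|w\|\le\rho).\tag{3.6}$$
*Moreover, $\|\Pi_p-\Pi_{p'}\|\le C_k\|W_p-W_{p'}\|_4$.*

*Proof.* Inequality (3.5) follows from (2.1) and (3.3).

Let $S=S_W:E\to L^2$, and let $S_\pm$ be its restrictions to $E^\pm$. These operators are compact, and $\|S\|^2\le C_1k^{1/2}$ for some $C_1\ge1$. We have
$$J''(W)[z,z]=\|z^+\|^2-\|z^-\|^2-\|Sz\|_2^2 .$$
For $w\in E^+$, maximizing over $v\in E^-$ gives
$$\max_vJ''(W)[w+v,w+v]=\|w\|^2-(Bw,w)_E,\qquad B=S_+^*(1+S_-S_-^*)^{-1}S_+ .$$
The maximizer satisfies $\|v\|\le\|Sw\|_2$.

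For $\beta>0$, the number of eigenvalues of $B$ above $\beta$ is the positive index of
$$S_+S_+^*-\beta(1+S_-S_-^*)=T-\beta+(1-\beta)S_-S_-^*,\qquad T:=S_WGS_W^t.\tag{3.7}$$

We compare $T$ with $k$ copies of $T_0$ in four steps.

- Replacing $W$ by $U$ changes $T$ by $O(k^{5/4}t^{1/2})$.
- For $l\ne j$, the block $S_{U_l}GS_{U_j}^t$ has Hilbert–Schmidt norm at most $C\|U_l\|_2\|U_j\|_2/r\le Ct^{1/2}$.
- In a diagonal block, $|G-\Gamma|\le C|x-x'|^{-1/2}$. By the Hardy–Littlewood–Sobolev inequality, replacing $G$ by $\Gamma$ costs at most $C\|U_j\|_{8/3}^2\le Ct^{1/2}$.
- Restoring the tail of the bubble costs $O(t^{1/2})$.

Thus, after adding a zero summand, $T$ is within $Ck^2t^{1/2}\le Ck^{-5}$ of the direct sum of $k$ copies of $T_0$ and a zero operator.

Let $\kappa=(20C_1k^{1/2})^{-1}$. By Lemma 2.2, $T$ has $7k$ eigenvalues above $1-\kappa$, and all the others are below $0.7$. For $1-3\kappa\le\beta\le1-\kappa$, the operator (3.7) lies between $T-(1-\kappa)$ and $T-0.7$. Its positive index is therefore $7k$.

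Hence $B$ has exactly $7k$ eigenvalues above $1-\kappa$, and none in $(1-3\kappa,1-\kappa]$. Let $\Pi_p$ be the spectral projection for these $7k$ eigenvalues. Its Lipschitz dependence on $W$ follows from the spectral gap.

Now take $z=w+v$ with the maximizing $v$. Then $\|z\|\le Ck^{1/4}\|w\|$. Taylor's formula gives, for $\|w\|\le\rho$,
$$I(u_p+w)\ge J(W+z)\ge J(W)-Ck^{1/4}\|J'(W)\|\,\|w\|+\tfrac32\kappa\|w\|^2-Ck^{1/2}\|\Pi_pw\|^2-Ck\|w\|^3 .$$
The second and last terms together are at least $-\frac12\kappa\|w\|^2-Ck\|J'(W)\|^2$. With (3.1), this proves (3.6). ∎

## 4. Two families of configurations

Let $k$ be a large power of two, and write
$$\mathcal E(p)=\varsigma\,\big(K(\Phi_p)-k\pi\big).$$

### 4.1. Necklaces

The spinor holonomy around a loop is $\pm1$. We can therefore choose a unit spinor field $\zeta$ along the loops such that $\partial_s\cdot\zeta=\varsigma i\zeta$ and $\zeta$ is $e^{i\vartheta s}$ times a locally parallel field, with $\vartheta\in\{0,\pi/\ell\}$.

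Take $k$ distinct points on one loop $\gamma_y$. Label their lifts increasingly as $s_j$, $j\in\mathbb Z$, with $s_{j+k}=s_j+\ell$. Put $d_j=s_{j+1}-s_j$ and $d=\min d_j$. Give all the points the same scale $\varepsilon$, take $r=d/4$, and set
$$\xi_j=i^{\,j}\exp\Big(\frac{i\pi}{2\ell}\sum_{l=1}^ks_l\Big)\,\zeta(s_j).$$
These spinors are $k$-periodic. They do not depend on the labelling, because shifting the labels by one increases the sum by $\ell$.

Let $\mathcal A$ be the manifold of these configurations with $0<t<t_0$. Its dimension is $k+2$ in genus zero and $k+1$ otherwise.

**Lemma 4.1.** *There is $\delta_k=Ce^{-ck}$ such that $\mathcal E-e\ge-\delta_k$ on $\mathcal A$. If $a_n\in\mathcal A$ has no convergent subsequence and $(\mathcal E-e)(a_n)\le0$, then $t(a_n)\to0$ and $(\mathcal E-e)(a_n)\to0$.*

*Proof.* Fix $j$. Let $\mathcal G(\Delta)$ be the Hermitian product of $\zeta(s_j+\Delta)$ with $G((s_j+\Delta,y),x_j)\zeta(s_j)$, taken linear in the second factor. By Lemma 3.1,
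$$\mathcal G(\Delta)=\chi(\Delta)\Big[-\frac{\varsigma i}{2\pi\Delta}+V(x_j)\Lambda(\Delta)\Big]+R_j(\Delta),\qquad|\Delta|\le\ell/2,$$
where $R_j$ is bounded in $C^{1/2}(\mathbb R/\ell\mathbb Z)$. With $\Delta_m=s_{j+m}-s_j$, we have
$$\big(\xi_{j+m},G(x_{j+m},x_j)\xi_j\big)=\operatorname{Re}\big(i^{-m}\mathcal G(\Delta_m)\big).$$

The partial sums of $i^{-m}$ are bounded, so we may sum by parts. The term $R_j$ contributes at most $C(1+\sum d_l^{1/2})\le Ck^{1/2}$. The logarithmic term contributes at most $C\bar\varrho(y)\log\frac1d\le C\bar\varrho(y)\log\frac1\varepsilon$. Thus
$$\sum_{l\ne j}\big(\xi_l,G(x_l,x_j)\xi_j\big)=-\frac\varsigma{2\pi}\sum_{m\ne0}\sin\frac{m\pi}2\,\frac{\chi(\Delta_m)}{\Delta_m}+O\Big(k^{1/2}+\bar\varrho(y)\log\frac1\varepsilon\Big).$$

The terms with $m>0$ form an alternating sum with nonincreasing absolute values. This sum is at least
$$\frac1{d_j}-1-\frac1{d_j+d_{j+1}+d_{j+2}}\ \ge\ \frac1{d_j}-1-\frac19\Big(\frac1{d_j}+\frac1{d_{j+1}}+\frac1{d_{j+2}}\Big).$$
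Summing over $j$ gives at least $\frac23\sum d_j^{-1}-k$. The same holds for the terms with $m<0$.

Now $\varepsilon\sum d_j^{-1}\ge\max(t/4,\ k^2\varepsilon/\ell)$ and $e\le t/k$. For large $k$, (3.2) therefore yields
$$\mathcal E-e\ \ge\ ct+ck^2\varepsilon-Ck\,\bar\varrho(y)\,\varepsilon\log\frac1\varepsilon.\tag{4.1}$$
Minimizing the last two terms over $\varepsilon$ gives $\mathcal E-e\ge ct-\delta_k$, with $\delta_k=Ce^{-ck}$.

If $\mathcal E-e\le0$, then $t\le\delta_k/c<t_0/2$. A sequence of such necklaces can leave all compact sets only if $\varepsilon+(1+|y|)^{-1}$ tends to zero in at least one of its two terms along every subsequence, after further extraction. In either case the last term of (4.1) tends to zero. The remaining assertions follow. ∎

### 4.2. A transversal family

We construct a closed manifold $\mathcal X$ that parametrizes unordered sets of $k$ distinct points of $X$ and has the following property.

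**(T)** *Exactly one element $x^*$ of $\mathcal X$ lies on a loop. At $x^*$, the family $\mathcal X$ and the family of $k$-point subsets of loops are transversal and of complementary dimensions in the $2k$-dimensional configuration space.*

In positive genus, take $k$ disjoint parallel copies of $\gamma'$ in $X$, each meeting $\gamma_0$ once and transversally. Let $\mathcal X$ be their product.

In genus zero, write $k=2^m$. Assign a unit vector $v_\nu\in\mathbb R^2$ to each of the $k-1$ words $\nu$ of length less than $m$ in the signs $\pm$. In a fixed Euclidean ball of the cylinder, take the $k$ distinct points
$$\sum_{l=1}^m10^{-l}\,\nu_l\,v_{\nu_1\cdots\nu_{l-1}},\qquad(\nu_1,\dots,\nu_m)\in\{\pm\}^m .$$
The automorphism group of the binary tree has order $2^{k-1}$. It acts freely on $(\mathbb S^1)^{k-1}$ by permuting and reversing the vectors, and it only relabels the points. Let $\mathcal X$ be the quotient.

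The barycentres of the two halves of the cluster with prefix $\nu$ differ by a positive multiple of $v_\nu$. So the points have equal heights exactly when all $v_\nu$ are horizontal. These $2^{k-1}$ choices form one orbit. The vertical components of the $v_\nu$ are local coordinates there, and they map linearly and bijectively onto the height vectors of mean zero. This proves (T).

For small $\sigma>0$, let $\mathcal B_\sigma$ consist of all configurations with centres in $\mathcal X$, arbitrary unit spinors, and arbitrary positive scales with $\sum\varepsilon_j=\sigma$. We use one fixed small radius $r=r_k$. Then $\dim\mathcal B_\sigma=\dim\mathcal X+4k-1$, and in both cases
$$\dim\mathcal A+\dim\mathcal B_\sigma=6k .$$

The centres stay in a compact set on which $\varsigma V>0$. The interaction term in (3.2) is at most $C_k\sigma$ in absolute value, and
$$\sigma\log\frac1\sigma\le\sum\varepsilon_j\log\frac1{\varepsilon_j}\le\sigma\log\frac k\sigma .$$
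Hence, for fixed $k$ and all small $\sigma$,
$$\mathcal E+e\le-\sigma,\qquad|\mathcal E|+e\le C_k\sigma\log\frac1\sigma\qquad\text{on }\mathcal B_\sigma.\tag{4.2}$$

## 5. Proof of Theorem 1.1

Fix a large power of two $k$. For $a\in\mathcal A$ and $b\in\mathcal B_\sigma$, put
$$(q,p)=(b,a)\quad\text{if }\lambda>0,\qquad\qquad(q,p)=(a,b)\quad\text{if }\lambda<0 .$$
Let $\mathcal N_\sigma$ be the $7k$-dimensional manifold of triples $(a,b,\alpha)$, where $\alpha$ assigns an amplitude in $(\frac12,\frac32)$ to each bubble of $q$. The ranges of the $\Pi_p$ form a continuous vector bundle of rank $7k$ over $\mathcal N_\sigma$.

A continuous section over an open subset, with compact zero set, has a degree modulo $2$. This degree is invariant under homotopies whose total zero set is compact.

Suppose $\|w\|\le\rho$ and $I(u_p+w)\le I(u_{q,\alpha})$. For either sign of $\lambda$, Proposition 3.3 gives
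$$(\mathcal E-e)(a)+\kappa\|w\|^2+c|\alpha-1|^2\ \le\ (\mathcal E+e)(b)+Ck^{1/2}\|\Pi_pw\|^2.\tag{5.1}$$

### 5.1. The intersection number

**Lemma 5.1.** *For all small $\sigma$, the section $F_0=\Pi_p(u_{q,\alpha}-u_p)$ over $\{\|u_{q,\alpha}-u_p\|<\rho\}$ has compact zero set and odd degree.*

*Proof.* Write $w=u_{q,\alpha}-u_p$ and $\varepsilon^*=\sigma/k$. Let $a^*$ be the necklace with centres $x^*$ and scale $\varepsilon^*$. Let $b^*\in\mathcal B_\sigma$ have the same centres, scales and spinors.

We introduce coordinates $Y\in\mathbb R^{7k}$ centred at $(a^*,b^*,1)$. They consist of local coordinates for the two families in (T), divided by $\varepsilon^*$; the relative deviations of the scales from $\varepsilon^*$; local coordinates for the spinors of $b$; and $\alpha-1$.

*Step 1: as $\sigma\to0$, all zeros satisfy $Y\to0$.* Take zeros $(a_n,b_n,\alpha_n)$ with $\sigma_n\to0$. The sources of $b_n$ converge weakly to zero. If a subsequence of $a_n$ converged in $\mathcal A$, then (3.4) would give $\liminf\|w_n\|\ge1$, which is impossible. Lemma 4.1, (4.2) and (5.1) therefore give
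$$t(a_n)\to0,\qquad w_n\to0,\qquad\alpha_n\to1,\qquad K(\Phi_{a_n})\to k\pi .$$
In particular, $P^+(W_{b_n}-W_{a_n})\to0$. Put $v_n=P^-(W_{b_n}-W_{a_n})$. By (3.1) and (2.1),
$$k\pi+o(1)=J(W_{b_n})=J(W_{a_n}+v_n)+o(1)\le k\pi-\tfrac12\|v_n\|^2+o(1).$$
Hence $v_n\to0$, and (3.1) gives $\|U_{a_n}-U_{b_n}\|_4\to0$.

Along a subsequence, the measures $|U_{b_n}|^4$ converge to $k$ atoms of mass $4\pi$ at a configuration in $\mathcal X$. The same is then true for $|U_{a_n}|^4$. Each bubble of $a_n$ has mass tending to $4\pi$ and concentrates at its centre. So exactly one centre of $a_n$ tends to each atom. The limiting configuration lies on a loop, and hence it is $x^*$.

Corresponding bubbles of $a_n$ and $b_n$ are now asymptotically equal in $L^4$. After rescaling, this shows that the ratios of their scales tend to $1$, their spinors differ by $o(1)$, and their centres differ by $o(\varepsilon^*)$. By (T), both sets of centres are within $o(\varepsilon^*)$ of $x^*$. Thus $Y_n\to0$.

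*Step 2: the local degree.* In this step constants may depend on $k$, and $o(1)$ refers to $\sigma\to0$, uniformly for small $|Y|$.

The planar sources $\alpha|U|^2U$ form a smooth seven-parameter family in $L^{4/3}(\mathbb R^2)$. A tangent vector at $\alpha=1$ has the form $f=Dz$, with $z$ in the sum of the eigenspaces $\mu=1/3$ and $\mu=1$ from the proof of Lemma 2.2. Hence $\langle f,\Gamma*f\rangle$ is positive definite on this tangent space.

Rescale by $\varepsilon^*$ around each point of $x^*$ and expand in $Y$. We obtain, in $L^{4/3}$,
$$\Phi_{q,\alpha}-\Phi_p=\Theta Y+O(|Y|^2)+o(1),\qquad\Phi_p-\Phi_{p^*}=O(|Y|)+o(1).$$
Here $p^*$ is $a^*$ or $b^*$ as appropriate, and $\Theta Y$ is the sum of rescaled, truncated copies of tangent vectors $f_1(Y),\dots,f_k(Y)$.

The linear map $Y\mapsto(f_j(Y))_j$ is bijective. For the centres, this is (T). For the scales, $a$ supplies the common variation and $b$ supplies the variations of sum zero. The spinors of $b$ and the amplitudes are free.

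By Lemma 3.1, $\langle\Theta Y,G\Theta Y\rangle$ converges to $\sum_j\langle f_j,\Gamma*f_j\rangle$. The linear map $\mathcal L=P^+G\Theta$ therefore satisfies
$$w=\mathcal LY+O(|Y|^2)+o(1),\qquad C_k^{-1}|Y|\le\|\mathcal LY\|\le C_k|Y| .$$

In this region $\mathcal E$ and $e$ tend to zero at both $a$ and $b$. So (5.1) gives $\|w\|\le C_k\|\Pi_pw\|+o(1)$. Also $\Pi_p-\Pi_{p^*}=O(|Y|)+o(1)$, and hence $\Pi_{p^*}$ trivializes the bundle. It follows that
$$\Pi_{p^*}F_0=\Pi_{p^*}\mathcal LY+O(|Y|^2)+o(1),\qquad\|\Pi_{p^*}\mathcal LY\|\ge C_k^{-1}|Y|-O(|Y|^2)-o(1).$$

Fix a small $\beta>0$, and then take $\sigma$ small. The ball $|Y|\le\beta$ lies in the domain of $F_0$. The linear map $\Pi_{p^*}\mathcal L$ is invertible and dominates the remainder on $|Y|=\beta$. Thus $F_0$ has odd degree on this ball. By Step 1, the ball contains all its zeros. ∎

### 5.2. A Palais–Smale level near $k\pi$

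Fix $\sigma<\delta_k$ so small that (4.2) and Lemma 5.1 hold. Define
$$[c_-,c_+]=\{c\in\mathbb R:\ \sigma\le\varsigma(k\pi-c)\le\delta_k\}.$$

**Proposition 5.2.** *The functional $I$ has a Palais–Smale sequence at some level in $[c_-,c_+]$.*

*Proof.* Proposition 3.3, Lemma 4.1 and (4.2) give
$$I(u_{q,\alpha})\le c_+,\qquad I(u_p+w)\ge c_-\quad\text{if }\Pi_pw=0,\ \|w\|\le\rho.\tag{5.2}$$

Suppose that the conclusion fails. Then $\|\nabla I\|$ is bounded away from zero on $I^{-1}[c_-,c_+]$. Let $\eta_\theta$ be the flow of $-\nabla I/(1+\|\nabla I\|)$. At some finite time $\theta_1$, it maps $\{I\le c_+\}$ into $\{I<c_-\}$.

For $0\le\theta\le\theta_1$, put
$$w=\eta_\theta(u_{q,\alpha})-u_p,\qquad F_\theta=\Pi_pw\quad\text{on }\{\|w\|<\rho\}.$$
By (5.2), $F_{\theta_1}$ has no zeros. We show that the zero set of this homotopy is compact, which contradicts Lemma 5.1.

At a zero, (5.1), (4.2) and Lemma 4.1 give
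$$\kappa\|w\|^2+c|\alpha-1|^2\le\delta_k,\qquad(\mathcal E-e)(a)\le-\sigma .$$
Since $\delta_k$ is exponentially small, $\|w\|\le\rho/2$ and $|\alpha-1|\le\frac14$. By Lemma 4.1, $a$ stays in a compact subset of $\mathcal A$. It remains to bound the scales of $b$ from below.

Suppose that, along a sequence of zeros, some scales of $b_n$ tend to zero. We may assume that $\theta_n$, $a_n$, $\alpha_n$ and the remaining bubbles of $b_n$ converge. The concentrating sources converge weakly to zero. By (3.4), a subsequence of $u_{b_n}$, or of $u_{b_n,\alpha_n}$, has defect at least $1$.

If $\lambda<0$, then $\eta_{\theta_n}(u_{a_n,\alpha_n})$ converges strongly. It differs from $u_{b_n}$ by at most $\rho$ in norm. So the defect of $u_{b_n}$ is at most $\rho<1$, a contradiction.

If $\lambda>0$, consider the flow line from $u_{b_n,\alpha_n}$ to $u_{a_n}+w_n$. Its length is at most $\theta_1$. The initial points have defect at least $1$, and the end points have defect at most $\rho\le\rho_0/2$. By Lemma 2.1, $I$ decreases by at least $\rho_0^2/16-o(1)$. By (5.2), it decreases by at most $\delta_k$. This is impossible for large $k$. ∎

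**Proof of Theorem 1.1.** Proposition 5.2 gives a Palais–Smale sequence for $J$ at a level $c$ with
$$0<\varsigma(k\pi-c)\le\delta_k .$$
By (2.2), a subsequence converges weakly to a solution $\psi_k$ with $J(\psi_k)=c-m_k\pi$, for some integer $m_k\ge0$. This is (1.2) with $n_k=k-m_k$.

For large $k$, the distance from $J(\psi_k)$ to $\pi\mathbb Z$ is positive, so $\psi_k\ne0$. This distance tends to zero. The numbers $J(\psi_k)$ therefore take infinitely many values. ∎

## 6. Proof of Theorem 1.2

### 6.1. Nonvanishing of weak limits

We combine a Pohozaev identity, of the type in [3], with a normalized linear limit away from the concentration points. For related arguments see [9] and, for Dirac equations, [14].

**Lemma 6.1.** *Let $\lambda\notin\{0\}\cup\operatorname{spec}D$. A sequence of nontrivial solutions of (1.1) with bounded energy cannot converge weakly to zero.*

*Proof.* Suppose $\psi_n\rightharpoonup0$. Then $\|\psi_n\|_2\to0$. By global compactness, we may assume that $\psi_n\to0$ in $L^4_{\rm loc}(M\setminus Z)$ for a finite set $Z$.

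For a cutoff $\chi_1$ supported outside $Z$, the bound $G:L^{3/2}\to L^6$ gives
$$\|\chi_1\psi_n\|_6\le C\|\psi_n\|_{L^4(\operatorname{supp}\chi_1)}^2\|\chi_1\psi_n\|_6+C\|\psi_n\|_2 .$$
The first term on the right can be absorbed. So $\phi_n=\psi_n/\|\psi_n\|_2$ is bounded in $L^6_{\rm loc}(M\setminus Z)$, and
$$L\phi_n=\|\psi_n\|_2^2\,|\phi_n|^2\phi_n\to0\qquad\text{in }L^2_{\rm loc}(M\setminus Z).$$
A subsequence converges in $H^1_{\rm loc}(M\setminus Z)$ to some $\phi\in L^2(M)$ with $L\phi=0$ outside $Z$.

Cutoffs at scale $r$ around $Z$ have gradients bounded in $L^2$, while $\|\phi\|_{L^2(B_r(Z))}\to0$. Hence $L\phi=0$ on all of $M$, and so $\phi=0$.

Choose isothermal coordinates centred at a point of $Z$. The equation becomes $D\psi=(V+|\psi|^2)\psi$, with $V(0)\ne0$. Let $\mathcal R=x^1\partial_1+x^2\partial_2$, and let $\chi_2\ge0$ be a cutoff equal to $1$ near the origin. Pair the equation with $\chi_2(\mathcal R+\frac12)\psi$ and use $[D,\mathcal R]=D$. Integration by parts gives
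$$\int\chi_2(V+\mathcal RV)|\psi|^2=\frac12\int(\mathcal R\chi_2)|\psi|^4-\int\big(\psi,\nabla\chi_2\cdot(\mathcal R+\tfrac12)\psi\big).$$

If the support of $\chi_2$ is small, then $\varsigma(V+\mathcal RV)\ge c$ on it. For $\psi=\psi_n$, the right side is $o(\|\psi_n\|_2^2)$. Thus $\phi_n\to0$ in $L^2$ near $Z$ as well. This contradicts $\|\phi_n\|_2=1$. ∎

### 6.2. The exceptional parameters

**Lemma 6.2.** *Only countably many $\lambda\in\mathbb R$ admit a nontrivial solution of (1.1) with energy in $\pi\mathbb Z$.*

*Proof.* Let $(\lambda_0,\psi_0)$ be such a pair, with energy $n\pi$. The energy is polynomial in $(\lambda,\psi)$, and its Hessian in $\psi$ is Fredholm. Lyapunov–Schmidt reduction gives a real-analytic function $f(\lambda,x)$ of finitely many variables. Solutions near $(\lambda_0,\psi_0)$ correspond to zeros of $\partial_xf$, and their energies are the values of $f$.

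At the base point, $\partial_\lambda f=-\frac12\|\psi_0\|_2^2\ne0$. So the level set $\{f=n\pi\}$ is locally an analytic graph $\lambda=\lambda(x)$. The solutions on it are the critical points of $\lambda(x)$. A real-analytic function has only finitely many critical values on a compact set [16]. Thus only finitely many parameters occur near $(\lambda_0,\psi_0)$.

Since $\mathbb R\times H^{1/2}$ is separable, countably many such neighbourhoods cover all the pairs. ∎

**Proof of Theorem 1.2.** Let $\mathcal C$ consist of $0$, the spectrum of $D$, and the parameters in Lemma 6.2. Fix $\lambda\notin\mathcal C$, and suppose that $J(\psi_k)$ is bounded along a subsequence.

By (1.2), a further subsequence is a Palais–Smale sequence at a level in $\pi\mathbb Z$. By (2.2), we may assume that it converges weakly to a solution with energy in $\pi\mathbb Z$. This solution is zero, because $\lambda\notin\mathcal C$. That contradicts Lemma 6.1.

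Finally, solutions satisfy $J(\psi)=\frac14\int|\psi|^4\ge0$. Hence $J(\psi_k)\to\infty$. ∎
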